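\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\polylog}{\operatorname{polylog}}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\DontPrintSemicolon

\title{A Simpler Parallel Algorithm for\\ Approximating the Held--Karp Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koh, Weinstein and Yingchareonthawornchai showed that the Held--Karp bound of a graph with $m$ edges can be approximated within a factor $1+\eps$ in $\tilde O(m/\eps^4)$ work and $\tilde O(1/\eps^4)$ depth. We give a short proof of their theorem, which also improves the bounds to $\tilde O(m/\eps^2)$ work and $\tilde O(1/\eps^2)$ depth.

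Their algorithm searches for small batches of nearly minimum cuts, because there can be too many such cuts to list. Ours never searches for a cut. It gives an exponential penalty to each of the $\Theta(n^2)$ cuts that cross a spanning tree at most twice, and computes the total penalty on every edge in two passes over a binary tree. These totals are all that a covering LP solver needs. An averaging step then reduces the Held--Karp bound to logarithmically many calls to the solver.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected undirected graph with $n$ vertices, $m$ edges and costs $c\in\R^E_{>0}$. Metric TSP asks for a cheapest closed walk through all the vertices. The standard lower bound on its cost is the \emph{Held--Karp bound}, the optimal value of the Subtour Elimination LP on the shortest-path metric of $(G,c)$ \cite{DFJ54,HK70}.

\paragraph{The Cut Covering LP.}
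By a theorem of Cunningham (see \cite{MMP90}) and of Goemans and Bertsimas \cite{GB93}, the Held--Karp bound equals $2\cdot\OPT$, where
\begin{equation}\label{lp:cut}
\OPT:=\min\bigl\{c^\top y \;:\; y\ge 0,\ \ y(C)\ge 1\text{ for every cut $C$ of $G$}\bigr\}
\end{equation}
and $y(C):=\sum_{e\in C}y_e$. Chekuri and Quanrud \cite{CQ17} approximated \eqref{lp:cut} sequentially in $\tilde O(m/\eps^2)$ time.\footnote{Throughout, $\tilde O(\cdot)$ suppresses factors polylogarithmic in $m$ and $1/\eps$. No bound depends on the magnitude of the costs.} The main theorem of Koh, Weinstein and Yingchareonthawornchai \cite[Theorem~1.1]{KWY25} is a randomized parallel algorithm with $\tilde O(m/\eps^4)$ work and $\tilde O(1/\eps^4)$ depth. We prove it in the following stronger form.

\begin{theorem}[Main]\label{thm:main}
Given $(G,c)$ and $0<\eps<1/2$, a randomized parallel algorithm with $\tilde O(m/\eps^2)$ work and $\tilde O(1/\eps^2)$ depth finds, with high probability, a feasible solution $y$ of \eqref{lp:cut} with $c^\top y\le(1+\eps)\OPT$. In particular, $2c^\top y$ is a $(1+\eps)$-approximation to the Held--Karp bound.
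\end{theorem}

\subsection{The MWU Framework for Covering LPs}

The multiplicative weights update (MWU) method can be run on either side of \eqref{lp:cut}. Both \cite{CQ17} and \cite{KWY25} run it on the dual: in each epoch they find the cuts whose weight is below a threshold and increase the variables of those cuts. There can be $\Theta(n^2)$ such cuts. The solution in \cite{KWY25} is a \emph{core-sequence}, a short sequence of small batches of cuts whose treatment lifts all the others as well. Constructing it takes posimodularity and submodularity, forbidden-submatrix bounds, a monotone matrix search, and the interested path pairs of a tree.

We run the method on the primal side. A cut $C$ then has no variable of its own, only a penalty $\exp(-w(C))$ determined by the current edge weights $w$. An iteration needs just one number per edge, the total penalty of the cuts containing it.

\subsection{Our Approach}

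\paragraph{Summing Instead of Searching.}
Fix a spanning tree. The cuts that cross it at most twice are indexed by the cells of an $n\times n$ grid. In a heavy-light order, the cuts containing a given edge $e$ fill $O(\log^2n)$ rectangles. The penalty of a cut is the product of the factors $\exp(-w_e)$ of its edges, so it is a product over the rectangles that cover its cell. This lets us total the penalties in all the rectangles in nearly linear work (Section~\ref{sec:oracle}). A single loop that uses only these totals solves the covering LP of all such cuts (Section~\ref{sec:mwu}).

\paragraph{Averaging.}
Suppose that $y$ is feasible for \eqref{lp:cut}. By Karger's tree packing, each cut with $y(C)<1.1$ crosses one of a few spanning trees at most twice. Let $z$ be a nearly optimal solution of the relaxation that keeps only the cuts crossing one of these trees at most twice. Then $(10y+z)/11$ is again feasible, since each cut either has slack in $y$ or is covered by $z$. Its cost is closer to optimal by a constant factor, so logarithmically many rounds suffice (Section~\ref{sec:outer}).

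\medskip
Of the machinery in \cite{KWY25}, we keep tree packing, the decomposition of a tree into paths, and the splitting of intervals into dyadic pieces. Core-sequences and the tools behind them are not needed, and neither is a minimum cut algorithm. No lemma of \cite{KWY25} is used. That paper also treats the $k$-ECSS LP, which we do not consider.

\subsection{Related Work}

The closest work is \cite{KWY25}, and we know of no other proof of its main theorem. Alipour \cite{Ali26} adapts its algorithm to the semi-streaming model. The idea of using one tree packing \cite{Kar00} for many MWU iterations on \eqref{lp:cut} comes from \cite{CQ17}. Our averaging step is similar in spirit to the in-out separation of Ben-Ameur and Neto \cite{BN07}.

Our solver belongs to the line begun by Luby and Nisan \cite{LN93} and Young \cite{You01}. Potentials of the form ``cost plus exponential penalties'' appear in \cite{AK08,AO15}. Mahoney, Rao, Wang and Zhang \cite{MRWZ16} solve explicit covering LPs in $\tilde O(1/\eps^2)$ iterations. From them we take gradient-dependent steps, and the argument that a gradient cannot stay large for long because its variable would outgrow its range. We claim no new iteration bound. Our variant is arranged to have a short analysis and never to touch an individual constraint.

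Bhardwaj, Molina Lovett and Sandlund \cite{BLS20} find a minimum 2-respecting cut by sweeping a heavy-light order with a range data structure, and the same rectangles serve as range queries in \cite{Ali26}. Geissmann and Gianinazzi \cite{GG18} parallelize a related sweep by processing its updates as a batch. Our oracle does this with sums and products in place of minima and sums. Its second pass amounts to reverse-mode differentiation \cite{BS83}.

\subsection{Paper Organization}
Section~\ref{sec:prelim} fixes notation and states the tree-packing theorem. Section~\ref{sec:mwu} gives the solver, and Section~\ref{sec:cut} proves Theorem~\ref{thm:main}. Appendix~\ref{app:packing} recalls the proof of the tree-packing theorem.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Model of Computation.}
As in \cite{KWY25}, we work in the work-depth model with unit-cost arithmetic. Sorting, prefix sums and products, Euler tour computations on trees, and minimum spanning trees all take nearly linear work and polylogarithmic depth \cite{JaJa92}. We treat $\exp$ and $\ln$ as single operations; Remark~\ref{rem:precision} shows that approximations suffice. We write $\ln^+r:=\ln\max\{r,1\}$.

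\paragraph{Graphs and Cuts.}
For $S\subseteq V$, let $\delta(S)$ be the set of edges with exactly one end in $S$. A \emph{cut} is a set $\delta(S)$ with $\emptyset\ne S\ne V$. It \emph{2-respects} a spanning tree $T$ if it contains at most two edges of $T$.

Root $T$ arbitrarily, and let $D_a$ be the set of descendants of the vertex $a$, including $a$. Define
\[
\cut_T(a,b):=\delta(D_a\triangle D_b)=\delta(D_a)\triangle\delta(D_b),
\]
and let $\cC_T$ be the list of the sets $\cut_T(a,b)$ over all $n(n-1)$ ordered pairs $a\ne b$. The only tree edge in $\delta(D_a)$ is the one above $a$, and there is none if $a$ is the root. A cut is determined by its tree edges. Hence the members of $\cC_T$ are exactly the cuts that 2-respect $T$, with repetitions.

\paragraph{Tree Packing.}
The following form of Karger's theorem is convenient for us. The theorem is often stated only for minimum cuts, so Appendix~\ref{app:packing} includes the standard proof.

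\begin{theorem}[Tree Packing \cite{Kar00}]\label{thm:packing}
Given a feasible solution $y$ of \eqref{lp:cut} and $0<\zeta<1/2$, one can compute $O(\log^2(m/\zeta))$ spanning trees such that, with probability at least $1-\zeta$, every cut $C$ with $y(C)<1.1$ 2-respects one of them. This takes $m\polylog(m/\zeta)$ work and $\polylog(m/\zeta)$ depth.
\end{theorem}

\section{Parallel MWU with a Rising Penalty}\label{sec:mwu}

Let $\cC$ be a list of $N\ge1$ nonempty subsets of $E$, with repetitions allowed, and suppose that $c\in[1,U]^E$. We want to approximate
\begin{equation}\label{lp:cover}
\OPT_\cC:=\min\bigl\{c^\top z\;:\;z\ge0,\ \ z(C)\ge1\text{ for all }C\in\cC\bigr\}.
\end{equation}
Note that $\OPT_\cC\ge1$. For $w\in\R^E_{\ge0}$, define
\[
\Phi(w):=\sum_{C\in\cC}\exp(-w(C)),\qquad
g_e(w):=-\frac{\partial\Phi}{\partial w_e}(w)=\sum_{C\in\cC:\,e\in C}\exp(-w(C)).
\]
Each $g_e$ is nonincreasing in every coordinate of $w$.

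Algorithm~\ref{alg:cover} slowly raises a penalty coefficient $p_t$ and tries to keep the potential
\[
\Psi_t(w):=c^\top w+p_t\Phi(w)
\]
small. The \emph{load} $r_e=p_tg_e(w)/c_e$ exceeds $1$ exactly when a small increase of $w_e$ lowers the potential. In that case the algorithm increases $w_e$.

\begin{algorithm}[htb]
\caption{\textsc{Cover}}\label{alg:cover}
\Input{Costs $c\in[1,U]^E$, accuracy $0<\eps\le1$, the number $N$, and an oracle for $g$}
\Output{A $(1+\eps)$-approximate solution of \eqref{lp:cover}}
$\ell\gets\lceil\log_2(NU)\rceil+2$, \quad $L\gets\lceil5\ell/\eps\rceil$, \quad $K\gets2L\lceil\log_2(2LmU)\rceil$\;
$p_0\gets1/N$, and $w^{(0)}_e\gets1/(mU)$ for all $e\in E$\;
\For{$t=1,\dots,LK$}{
  $p_t\gets\exp(t/K)/N$\;
  \ForEach{$e\in E$ \textup{in parallel}}{
    $r^{(t)}_e\gets p_t\,g_e(w^{(t-1)})/c_e$\;
    $w^{(t)}_e\gets(1+\alpha^{(t)}_e)\,w^{(t-1)}_e$, where $\alpha^{(t)}_e:=(\ln^+r^{(t)}_e)/L$\;
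  }
}
\Return $w^{(LK)}/(L-\ell)$\;
\end{algorithm}

\begin{theorem}\label{thm:cover}
Algorithm~\ref{alg:cover} returns a feasible solution of \eqref{lp:cover} of cost at most $(1+\eps)\OPT_\cC$. It runs for $LK=O(\eps^{-2}\log^3(2mNU/\eps))$ iterations, each consisting of one evaluation of the vector $g$ and $O(1)$ operations per coordinate.
\end{theorem}

We first show that no load is much larger than $1$ on average.

\begin{lemma}\label{lem:load}
For every $e\in E$, we have $\max_tr^{(t)}_e\le\exp(2)$ and $\sum_{t=1}^{LK}r^{(t)}_e\le(L+4)K$.
\end{lemma}

\begin{proof}
The sum $g_e(w)$ has at most $N$ terms, each at most $\exp(-w_e)$. Since $c_e\ge1$,
\begin{equation}\label{eq:crude}
r^{(t)}_e\le\exp\bigl(t/K-w^{(t-1)}_e\bigr)\le\exp\bigl(L-w^{(t-1)}_e\bigr).
\end{equation}
So $\alpha^{(t)}_e\le1$, and $w_e$ stops growing once it reaches $L$. Hence $w_e\le2L$ throughout. As $1+\alpha\ge2^\alpha$ on $[0,1]$, this gives $\sum_t\alpha^{(t)}_e\le\log_2(2LmU)\le K/(2L)$. Therefore, with a factor of $2$ to spare,
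\begin{equation}\label{eq:budget}
\sum_{t=1}^{LK}\ln^+r^{(t)}_e\le K.
\end{equation}

The weights never decrease, so $r_e$ grows by a factor of at most $\exp(1/K)$ per iteration. Suppose that $r^{(t)}_e>\exp(2)$. Then $t>2K$ by \eqref{eq:crude}, and $\ln r_e>1$ in each of the iterations $t-K,\dots,t$. This contradicts \eqref{eq:budget} and proves the first claim. The second follows from \eqref{eq:budget}, because $r\le1+4\ln^+r$ for $0\le r\le\exp(2)$.
\end{proof}

Next, we show that the simultaneous updates do not overshoot.

\begin{lemma}\label{lem:descent}
For every iteration $t$, we have $\Psi_t(w^{(t)})\le\Psi_t(w^{(t-1)})$.
\end{lemma}

\begin{proof}
Write $w:=w^{(t-1)}$ and drop the other superscripts. Move from $w$ to $w^{(t)}$ by raising the coordinates continuously, one at a time, in nondecreasing order of $\alpha_e$. While a coordinate $e$ with $\alpha_e>0$ is being raised, the current vector $v$ satisfies $v\le(1+\alpha_e)w$. By the power mean inequality for at most $N$ terms,
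\[
g_e(v)\ \ge\sum_{C\in\cC:\,e\in C}\exp(-w(C))^{1+\alpha_e}\ \ge\ g_e(w)\Bigl(\frac{g_e(w)}{N}\Bigr)^{\alpha_e}.
\]
Since $r_e>1$, we have $g_e(w)/N>c_e/(Np_t)\ge\exp(-L)$. Thus
\[
g_e(v)\ge g_e(w)\exp(-L\alpha_e)\ge g_e(w)/r_e=c_e/p_t.
\]
So the partial derivative $c_e-p_tg_e(v)$ of $\Psi_t$ is nonpositive throughout the move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $w:=w^{(LK)}$. For $C\in\cC$ and any $e\in C$, Lemma~\ref{lem:load} gives
\[
\exp(L-w(C))/N\le p_{LK}\,g_e(w^{(LK-1)})=c_er^{(LK)}_e\le U\exp(2).
\]
Hence $w(C)\ge L-\ell$, and the output is feasible.

Let $z^*$ be optimal for \eqref{lp:cover}. Since $z^*(C)\ge1$ for all $C\in\cC$, we have $\Phi\le\sum_ez^*_eg_e$. Together with Lemma~\ref{lem:descent} and $p_t-p_{t-1}\le p_t/K$, this yields
\[
\Psi_t(w^{(t)})-\Psi_{t-1}(w^{(t-1)})\le(p_t-p_{t-1})\,\Phi(w^{(t-1)})\le\frac1K\sum_{e}c_ez^*_e\,r^{(t)}_e.
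\]
Sum over $t$, and use $\Psi_0(w^{(0)})\le2$ and Lemma~\ref{lem:load}:
\[
c^\top w\le\Psi_{LK}(w)\le2+(L+4)\OPT_\cC\le(L+6)\OPT_\cC.
\]
Finally, $(1+\eps)(L-\ell)\ge L+5\ell-2\ell\ge L+6$.
\end{proof}

\section{Approximating the Cut Covering LP}\label{sec:cut}

To run Algorithm~\ref{alg:cover} on the cuts that 2-respect a tree, we need the following oracle. It is built in Section~\ref{sec:oracle}.

\begin{lemma}[Cut Oracle]\label{lem:oracle}
Given a spanning tree $T$ and $w\in\R^E_{\ge0}$, the vector $g(w)$ for the list $\cC_T$ can be computed in $\tilde O(m)$ work and $\tilde O(1)$ depth.
\end{lemma}

\subsection{The Averaging Algorithm}\label{sec:outer}

\begin{algorithm}[htb]
\caption{\textsc{CoverAllCuts}}\label{alg:outer}
\Input{A connected graph $G$, costs $c\in[1,U]^E$, accuracy $0<\eps<1/2$}
\Output{With high probability, a $(1+2\eps)$-approximate solution of \eqref{lp:cut}}
$y_e\gets1$ for all $e\in E$, \quad $\rho\gets11\lceil\log_2(mU/\eps)\rceil$\;
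\For{$i=1,\dots,\rho$}{
  $\cT\gets$ the spanning trees that Theorem~\ref{thm:packing} computes for $y$\;
  $z\gets$ the output of \textsc{Cover} on the concatenation $\cC$ of the lists $\cC_T$, $T\in\cT$\;
  $y\gets(10y+z)/11$\;
}
\Return $y$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first bound the range of the costs, and then run Algorithm~\ref{alg:outer}.

\paragraph{Preprocessing.}
Let $\mu$ be the cost of a minimum spanning tree. Each of its edges is a cheapest edge of some cut, so $\OPT\ge\mu/n$. Delete all edges of cost greater than $\mu$. This does not change $\OPT$, because the value of such an edge can be moved to the tree path between its ends. Then add $\eta:=\eps\mu/(nm)$ to every cost. An optimal solution has entries at most $1$, so $\OPT$ grows by at most $m\eta\le\eps\cdot\OPT$. After division by $\eta$, the costs lie in $[1,U]$ with $U:=1+nm/\eps$. It now suffices to find a $(1+2\eps)$-approximate solution of the new instance. Such a solution is $(1+\eps)(1+2\eps)\le(1+4\eps)$-approximate for the original one, and we can start with $\eps/4$ in place of $\eps$.

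\paragraph{Feasibility.}
Use Theorem~\ref{thm:packing} with $\zeta:=n^{-d}/\rho$, for any desired constant $d\geq 1$. The initial $y$ is feasible. Consider a round in which $y$ is feasible and the tree packing succeeds, and let $C$ be a cut. If $y(C)\ge1.1$, then $10y(C)\ge11$. Otherwise $C\in\cC$, so $z(C)\ge1$ and $10y(C)+z(C)\ge11$. Either way the new $y$ covers $C$. Thus the output is feasible with probability at least $1-n^{-d}$.

\paragraph{Cost.}
Every member of $\cC$ is a cut, so $c^\top z\le(1+\eps)\OPT_\cC\le(1+\eps)\OPT$ in each round. The initial cost is at most $mU$, and $\OPT\ge1$. Hence the final cost is at most
\[
(10/11)^\rho\,mU+(1+\eps)\OPT\le\eps+(1+\eps)\OPT\le(1+2\eps)\OPT.
\]

\paragraph{Work and Depth.}
There are $\tilde O(1)$ rounds, each with $|\cT|=\tilde O(1)$ and $N\le n^2|\cT|$. By Theorem~\ref{thm:cover}, a round evaluates $g$ a total of $\tilde O(1/\eps^2)$ times. The list $\cC$ is never written down: its vector $g$ is the sum of the vectors given by Lemma~\ref{lem:oracle} for the trees in $\cT$. So each evaluation takes $\tilde O(m)$ work and $\tilde O(1)$ depth.
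\end{proof}

\subsection{The Cut Oracle}\label{sec:oracle}

A \emph{rectangle} in $[n]^2$ is a product of two intervals of integers. The oracle rests on the following lemma.

\begin{lemma}[Rectangle Sums]\label{lem:rect}
Let $\cR$ be a list of rectangles in $[n]^2$, each with a factor $q_R>0$. For a cell $(a,b)$ and a set $X$ of cells, define
\[
x(a,b):=\prod_{R\in\cR:\,(a,b)\in R}q_R,\qquad x(X):=\sum_{(a,b)\in X}x(a,b).
\]
The sums $x(R)$ for all $R\in\cR$ can be computed in $M\polylog M$ work and $\polylog M$ depth, where $M:=n+|\cR|$.
\end{lemma}

\begin{proof}
Round $n$ up to a power of two. Repeated halving of $[n]$ produces the binary tree of \emph{dyadic} intervals; the letters $J,J'$ will always denote such intervals. Splitting a rectangle into disjoint pieces that inherit its factor does not change $x$. So, at the price of a factor $O(\log n)$ in $|\cR|$, we may assume that every rectangle has the form $I\times J$ with $J$ dyadic.

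For each $J$, break $[n]$ at both ends of $I$ for every rectangle $I\times J'\in\cR$ with $J'\subseteq J$. Call the resulting intervals the \emph{slabs} of $J$. A rectangle creates breaks for $O(\log n)$ intervals $J$, so there are $O(n+|\cR|\log n)$ slabs in total. Each slab of $J$ lies inside one slab of each child of $J$. The slabs and these containments are found by sorting and binary search.

\paragraph{Upward Pass.}
Let $h_J(a)$ be the product of the factors of the rectangles $I\times J\in\cR$ with $a\in I$. Then $x(a,b)=\prod_{J\ni b}h_J(a)$. Define
\[
f_J(a):=\sum_{b\in J}\ \prod_{J':\,b\in J'\subseteq J}h_{J'}(a),
\qquad\text{so that}\qquad
x(\{a\}\times J)=f_J(a)\prod_{J'\supsetneq J}h_{J'}(a).
\]
Both $h_J$ and $f_J$ are constant on each slab of $J$, and we store one value per slab. The values of $h_J$ are prefix products: multiply by $q_R$ where $I$ begins, and divide by $q_R$ after it ends. The values of $f_J$ are computed from the leaves up. At a leaf, $f_J=h_J$. If $J$ has children $J_1,J_2$, then $f_J=h_J\cdot(f_{J_1}+f_{J_2})$.

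\paragraph{Downward Pass.}
We compute $x(\sigma\times J)$ for every $J$ and every slab $\sigma$ of $J$. At the root $J=[n]$, this is $|\sigma|\,f_J(\sigma)$. Now let $J$ have children $J_1,J_2$. The two children have the same proper ancestors, and $f_{J_1},f_{J_2}$ are constant on $\sigma$. So the formula for $x(\{a\}\times J_i)$ gives
\[
x(\sigma\times J_i)=x(\sigma\times J)\cdot\frac{f_{J_i}(\sigma)}{f_{J_1}(\sigma)+f_{J_2}(\sigma)}\qquad(i=1,2).
\]
Adding these values over the slabs $\sigma$ inside a slab of $J_i$ gives the value for that slab.

Finally, for $I\times J\in\cR$, the interval $I$ is a union of consecutive slabs of $J$. So $x(I\times J)$ is a difference of two prefix sums. Each pass has $O(\log n)$ levels, and each level takes polylogarithmic depth and work nearly linear in the number of slabs involved.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
For $e\in E$, let $P_e:=\{a\in V:e\in\delta(D_a)\}$. This is the vertex set of the tree path between the ends of $e$, without its topmost vertex.

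Number the vertices $1,\dots,n$ in preorder, always visiting first a child with the largest subtree. The edges to first children form the \emph{heavy paths} of \cite{ST83}, and each heavy path is an interval of the numbering. A walk towards the root changes heavy paths at most $\log_2n$ times, since the subtree size at least doubles at each change. Hence $P_e$ and its complement $\overline{P_e}$ are unions of $O(\log n)$ disjoint intervals. The numbering and the heavy paths are computed with Euler tours. Each edge then finds its intervals by climbing from its ends, one heavy path at a time.

By definition, $e\in\cut_T(a,b)$ if and only if exactly one of $a,b$ lies in $P_e$, that is, if and only if $(a,b)$ lies in
\[
X_e:=(P_e\times\overline{P_e})\cup(\overline{P_e}\times P_e).
\]
Split $X_e$ into $O(\log^2n)$ disjoint rectangles, and give each the factor $\exp(-w_e)$. Apply Lemma~\ref{lem:rect} to the rectangles of all the edges together. Then $x(a,b)=\exp(-w(\cut_T(a,b)))$. Since $X_e$ contains no diagonal cell, $g_e(w)=x(X_e)$, which is the sum of $x(R)$ over the rectangles $R$ of $e$.
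\end{proof}

\begin{remark}\label{rem:precision}
Exact values of $\exp$ and $\ln$ are not needed. Section~\ref{sec:mwu} uses the rule for $\alpha_e$ only through $0\le L\alpha_e\le\ln^+r_e$ and \eqref{eq:budget}. Both remain true if $L\alpha_e\ge0$ underestimates $\ln^+r_e$ by at most $1/(2L)$, since $K/2+LK/(2L)=K$. Each term of $g_e$ is a product of at most $m$ factors $\exp(-w_{e'})$ with $0\le w_{e'}\le2L$. So it is enough to compute these factors and $p_t$ to relative error, and $\ln^+$ to additive error, a small constant times $1/(mL)$. This takes $\tilde O(1)$ arithmetic operations per value.
\end{remark}

\appendix
\section{Missing Proof from Section~\ref{sec:prelim}}\label{app:packing}

The argument is Karger's \cite{Kar00}, with the greedy packing of \cite{PST95}. It uses two classical facts.
\begin{itemize}
\item \emph{Cut sampling} \cite{Kar99}. There is a constant $\kappa$ with the following property. Keep the edges of an $n$-vertex multigraph independently, with probabilities that give every cut expected size at least $\kappa\ln(n/\zeta)$. Then, with probability at least $1-\zeta$, the size of every cut is within $5\%$ of its expectation.
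\item \emph{Disjoint trees} \cite{NW61}. A $2j$-edge-connected multigraph has $j$ edge-disjoint spanning trees.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Let $k=O(\log(n/\zeta))$ be a multiple of $40$ with $k\ge\kappa\ln(n/\zeta)$. Form a multigraph $H$ by taking $k$ copies of each edge $e$ and keeping each copy independently with probability $\min\{y_e,1\}$. If $H$ is disconnected, return any spanning tree of $G$. The expected size of a cut $C$ in $H$ lies between $k$ and $k\,y(C)$. So with probability at least $1-\zeta$, the graph $H$ is $0.95k$-edge-connected, and every cut with $y(C)<1.1$ has at most $1.2k$ edges in $H$. Assume that this happens. Then $H$ has $0.475k$ edge-disjoint spanning trees.

Give every edge of $H$ length $1$. Repeat $s:=\lceil100k\ln(mk)\rceil$ times: output a minimum-length spanning tree of $H$, and multiply the lengths of its edges by $1.1$. The chosen tree carries at most a $1/(0.475k)$ fraction of the total length. So each step multiplies the total length by at most $\exp(0.211/k)$. An edge that lies in $j$ of the trees therefore satisfies $1.1^j\le mk\exp(0.211s/k)$, which gives
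\[
j\le10.5\ln(mk)+2.22\,s/k\le2.4\,s/k.
\]
Hence a cut with $y(C)<1.1$ contains on average at most $1.2\cdot2.4<3$ edges of a tree, so it 2-respects one of them. The work and depth are those of $s=O(\log^2(m/\zeta))$ minimum spanning tree computations on at most $mk$ edges.
\end{proof}

\end{document}
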